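\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\cs}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

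\title[The nonunital spectral flow formula]{A direct proof of the spectral flow formula for nonunital spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carey, Gayral, Phillips, Rennie and Sukochev expressed the odd index pairing of a smoothly summable nonunital semifinite spectral triple $(\A,\HH,\D)$ as the residue of a spectral flow integral. They deduced this from the nonunital local index formula. We give a short proof which uses neither cyclic cohomology nor any earlier index or spectral flow formula. The integral does not change under smooth bounded perturbations of $\D$, and it is determined by two of them: a constant, and a large multiple of the phase of $\D$. This evaluates the integral exactly, before the residue is taken.
\end{abstract}

\maketitle
\tableofcontents
\parskip=4pt

\section{Introduction}

Integral formulas for spectral flow go back to a proposal of Singer \cite{Singer}, which was developed by Getzler \cite{G} and, for semifinite von Neumann algebras, by Carey and Phillips \cite{CP1}. If $\D$ has compact resolvent and $u$ is a suitable unitary, they compute the index of the Toeplitz operator $PuP$, where $P=\chi_{[0,\infty)}(\D)$, by integrating a one form along the path
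$$
\D_t=\D+tV,\qquad V=u[\D,u^*],\qquad 0\le t\le1,
$$
from $\D$ to $u\D u^*$.

In a nonunital spectral triple $(\A,\HH,\D)$ the resolvent of $\D$ need only become compact after multiplication by an element of $\A$. The operator $PuP$ is still Fredholm, but the operators $\D_t$ need not be. Nevertheless, the main theorem of \cite{CGPRS} states that for a smoothly summable triple
\begin{equation}\label{intro-res}
\Index_\tau(PuP)=\Res_{z=0}\int_0^1\tau\big(V(1+\D_t^2)^{-1/2-z}\big)\,dt,
\end{equation}
and that this is also the index associated with the invertible double of $\D$. The proof given there, which is the only one we know, takes the local index formula of the memoir \cite{CGRS} as its starting point. It identifies the resolvent cocycle with a resolvent expansion in a Clifford extension of the triple, and then moves the path of integration using heat kernel estimates.

Here we prove the theorem directly, under the same hypotheses. We show that
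\begin{equation}\label{intro-exact}
\int_0^1\tau\big(Vg(\D_t)\big)\,dt=\Index_\tau(PuP)\int_\R g(x)\,dx
\end{equation}
for every continuous $g$ with enough decay. Formula \eqref{intro-res} follows by taking $g(x)=(1+x^2)^{-1/2-z}$.

The proof rests on one observation: the left side of \eqref{intro-exact} is unchanged when $\D$ is replaced by $\D+B$, for any smooth bounded self-adjoint $B$. No summability is required of $B$, so we may make two choices. Taking $B$ to be a constant shows that the left side is a translation invariant functional of $g$, and hence equals $c\int g$. Taking $B=\eps^{-1}F$, where $F=2P-1$, and letting $\eps\to0$ replaces $\D$ by $F$. Then $c$ can be read off from the two projections $P$ and $uPu^*$.

Several ingredients come from earlier work. The use of a closed one form is taken from \cite{Singer,G,CP1,CGPRS}. The left side of \eqref{intro-exact} is the spectral averaging expression of Birman and Solomyak \cite{BS} for the spectral shift function. When $\D$ has compact resolvent, Azamov, Carey and Sukochev \cite{ACS} showed that the spectral shift function of a unitarily equivalent pair is constant and that it computes spectral flow. This is the closest precedent for our method, although their argument for constancy uses the trace of $g(\D)$, which is not available here. The computation with two projections is that of Avron, Seiler and Simon \cite{ASS}, in the semifinite form of \cite{CP1}. Deforming $\D$ to its phase is also a familiar idea, usually carried out along $\D|\D|^{-s}$ as in \cite{CGRS}. The advantage of $\D+\eps^{-1}F$ is that it is a bounded perturbation of $\D$, so one invariance statement serves for both steps. For a different treatment of such integrals along non-Fredholm paths, through the Witten index of a suspended operator, see \cite{FK} and the references there.

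Section \ref{sec:prelim} fixes notation and proves the few trace class properties that we need. Section \ref{sec:main} contains the statement and proof of the theorem. We use no result of \cite{CGPRS} or \cite{CGRS}.

\section{Technical preliminaries}\label{sec:prelim}

\subsection{Background material}

Let $\cn$ be a von Neumann algebra on a Hilbert space $\HH$, with a faithful normal semifinite trace $\tau$. We write $\LL^1$ for the ideal of trace class elements of $\cn$. It is a Banach space with the norm $\|T\|+\|T\|_1$, where $\|T\|_1=\tau(|T|)$. An operator is called \emph{compact} if it lies in the operator norm closure of $\LL^1$. We use the following standard facts.
\begin{enumerate}
\item[(T1)] If $S,T\in\cn$ and $ST,TS\in\LL^1$, then $\tau(ST)=\tau(TS)$ \cite[Theorem 17]{BK}.
\item[(T2)] If $T\in\LL^1$, then $S\mapsto\tau(TS)$ is strongly continuous on bounded subsets of $\cn$.
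\item[(T3)] If $K$ is compact and $\eta>0$, then $\chi_{(\eta,\infty)}(|K|)$ has finite trace. If $e,f\in\cn$ are projections with $e\HH\cap(1-f)\HH=0$, then $\tau(e)\le\tau(f)$.
\item[(T4)] If $T\in\cn$ is Breuer--Fredholm, that is, invertible modulo compact operators, then $\Index_\tau T=\tau(\ker T)-\tau(\ker T^*)$ is finite and is unchanged by compact perturbations \cite[Appendix B]{PR}.
\end{enumerate}
Here a subspace is identified with its projection. A compression $PuP$ is regarded as an operator on $P\HH$, so its index is that of $PuP+1-P$.

Let $\D$ be a self-adjoint operator affiliated with $\cn$. Put $\Lambda=(1+\D^2)^{1/2}$ and $\HH^s=\dom\Lambda^s$, with norm $\|\Lambda^s\xi\|$. For $T$ preserving $\HH^\infty=\bigcap_s\HH^s$, put $\delta(T)=[\Lambda,T]$. We recall the setting of \cite{CGRS,CGPRS}.

\begin{definition}
For $p\ge1$, let $\B_2(\D,p)$ consist of those $T\in\cn$ for which $T\Lambda^{-s/2}$ and $T^*\Lambda^{-s/2}$ are $\tau$-Hilbert--Schmidt for all $s>p$. Let $\B_1(\D,p)$ be the span of products of two such operators, and let $\B_1^\infty(\D,p)$ consist of those $T$ with $\delta^k(T)\in\B_1(\D,p)$ for all $k\ge0$.

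A semifinite spectral triple $(\A,\HH,\D)$ is given by a $*$-algebra $\A\subset\cn$ preserving $\dom\D$, such that $[\D,a]$ extends to an element of $\cn$ and $a\Lambda^{-1}$ is compact for every $a\in\A$. A triple of spectral dimension $p$ is smoothly summable if $\A\cup[\D,\A]\subset\B_1^\infty(\D,p)$.
\end{definition}

Fix such a triple. The spectral dimension enters only through the last inclusion. We shall work with two sets of operators:
\begin{align*}
\cs&=\{B\in\cn:\ B\text{ and }B^*\text{ are bounded on }\HH^s\text{ for all }s\ge0\},\\
\I&=\{T\in\cs:\ T\Lambda^{-s},\ T^*\Lambda^{-s}\in\LL^1\text{ for all }s>p\}.
\end{align*}
The set $\cs$ is a $*$-algebra containing all bounded Borel functions of $\D$. Since $TB\Lambda^{-s}=(T\Lambda^{-s})(\Lambda^sB\Lambda^{-s})$, the set $\I$ is a $*$-ideal in $\cs$. The next lemma is known from \cite[Section 2]{CGRS}, and we include a proof for completeness.

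\begin{lemma}\label{lem:ideal}
We have $\A\cup[\D,\A]\subset\I$. If $T\in\I$ and $f$ is a bounded Borel function vanishing at infinity, then $Tf(\D)$ and $f(\D)T$ are compact.
\end{lemma}

\begin{proof}
The set $\A\cup[\D,\A]$ is closed under adjoints. If $b$ belongs to it, then on $\HH^\infty$
\begin{equation}\label{binomial}
\Lambda^kb\Lambda^{-k}=\sum_{j=0}^k\binom kj\delta^j(b)\Lambda^{-j}.
\end{equation}
So $b$ is bounded on each $\HH^k$, and by interpolation on each $\HH^s$.

Let $s>p$ and $S=\Lambda^{-s/2}b\Lambda^{-s/2}$. Each $\Lambda^{-s/2}\delta^j(b)\Lambda^{-s/2}$ is a sum of products of two Hilbert--Schmidt operators, so \eqref{binomial} gives $\Lambda^kS\Lambda^{-k}\in\LL^1$ for all $k\ge0$. Put $e_N=\chi_{[-N,N]}(\D)$ and choose $k\ge s/2$. The three lines theorem for $w\mapsto e_N\Lambda^wS\Lambda^{-w}e_N$ on $0\le\Re w\le k$, evaluated at $w=s/2$, bounds $\|e_Nb\Lambda^{-s}e_N\|_1$ independently of $N$. Hence $b\Lambda^{-s}\in\LL^1$.

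Finally, $Tf(\D)$ is the norm limit of the trace class operators $Tf(\D)e_N$. The claim for $f(\D)T$ follows by taking adjoints.
\end{proof}

\subsection{Smooth bounded perturbations}

Let $\E=\D+\cs_{\rm sa}$. Its elements are self-adjoint on $\HH^1$ and affiliated with $\cn$. In this subsection, statements about smoothness or local boundedness refer to operators varying in finite-dimensional real affine subspaces.

\begin{lemma}\label{lem:res}
For $X\in\E$ and each integer $k\ge0$, the resolvent $(X\pm i)^{-1}$ is a bounded map $\HH^k\to\HH^{k+1}$ depending smoothly on $X$. For each $s\ge0$, the operator $\Lambda^s(1+X^2)^{-s/2}$ is bounded, locally uniformly in $X$.
\end{lemma}

\begin{proof}
Write $X=\D+B$. If $(X\pm i)\xi=\eta\in\HH^k$, then the equation $\D\xi=\eta-(B\pm i)\xi$ shows successively that $\xi$ lies in $\HH^1,\dots,\HH^{k+1}$. Thus $X\pm i:\HH^{k+1}\to\HH^k$ is a bounded bijection. It is affine in $X$, so its inverse is bounded and smooth in $X$. Consequently $\|\Lambda^k(1+X^2)^{-k/2}\|=\|\Lambda^k(X+i)^{-k}\|$ is locally bounded, and interpolation gives the same for real exponents.
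\end{proof}

Fix an integer $m>p$. By a \emph{resolvent product} we mean a function
$$
g(x)=\prod_{j=1}^q(x-z_j)^{-1},\qquad z_j\in\{i,-i\},\quad q\ge2m.
$$
Put $R_j=(X-z_j)^{-1}$, $L_j=R_1\cdots R_j$ and $M_j=R_j\cdots R_q$. The derivative of $g(X)$ in the direction $B$ is
\begin{equation}\label{dg}
dg_X(B)=-\sum_{j=1}^qL_jBM_j=-\sum_{j=1}^qM_jBL_j .
\end{equation}
The two expressions come from differentiating $R_1\cdots R_q$ and $R_q\cdots R_1$. The next lemma says that the one form $T\mapsto\tau(Tg(X))$ is closed. It is essential that only one of the two directions is required to lie in $\I$.

\begin{lemma}\label{lem:closed}
Let $g$ be a resolvent product, and let $X\in\E$, $T\in\I$ and $B\in\cs$. Then $Tg(X)$, $T\,dg_X(B)$ and $dg_X(T)$ are smooth $\LL^1$-valued functions of $(X,T,B)$, and
$$
\tau\big(T\,dg_X(B)\big)=\tau\big(B\,dg_X(T)\big).
$$
\end{lemma}

\begin{proof}
Let $Z$ be a product of elements of $\cs$ and at least $m$ resolvents of $X$. By Lemma \ref{lem:res}, $\Lambda^mZ$ is bounded and smooth in norm. So $TZ=(T\Lambda^{-m})(\Lambda^mZ)$ and $ZT=(T^*Z^*)^*$ are smooth in $\LL^1$. This applies to $Tg(X)$ and to $TL_jBM_j$. It also applies to $M_jTL_j$, because one of $L_j$, $M_j$ has at least $m$ factors. Now (T1) gives $\tau(TL_j\cdot BM_j)=\tau(BM_j\cdot TL_j)$. Sum over $j$ and use \eqref{dg}.
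\end{proof}

\section{From a pair of projections to the spectral flow formula}\label{sec:main}

\subsection{The main theorem}

Let $u\in M_n(\A^\sim)$ be unitary, where $\A^\sim$ is $\A$ with a unit adjoined, and let $u_0\in M_n(\C)$ be its scalar part. We write $\D$ for $\D\otimes{\rm Id}_n$ and $\tau$ for $\tau\otimes\tr_n$. Set $P=\chi_{[0,\infty)}(\D)$, $V=u[\D,u^*]$ and $\D_t=\D+tV$. For $\mu>0$, the double of \cite{CGPRS} is given by
$$
\D_\mu=\begin{pmatrix}\D&\mu\\ \mu&-\D\end{pmatrix},\qquad
\hat u=\begin{pmatrix}u&0\\0&u_0\end{pmatrix},\qquad
P_\mu=\tfrac12\big(1+\D_\mu|\D_\mu|^{-1}\big).
$$
The subscript $\mu$ always refers to the double. Let $\CC$ be the space of continuous functions $g:\R\to\C$ such that
$$
|g|_s:=\sup_x\,(1+x^2)^{s/2}|g(x)|<\infty\quad\text{for some }s>p.
$$

\begin{theorem}\label{main}
Let $(\A,\HH,\D)$ be an odd smoothly summable semifinite spectral triple, not necessarily unital, of spectral dimension $p\ge1$. Let $u\in M_n(\A^\sim)$ be unitary. Then $PuP$ and $P_\mu\hat uP_\mu$ are Breuer--Fredholm, and for all $g\in\CC$
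\begin{equation}\label{exact}
\int_0^1\tau\big(Vg(\D_t)\big)\,dt=\Index_\tau(PuP)\int_\R g(x)\,dx.
\end{equation}
Moreover
\begin{equation}\label{residue}
\begin{split}
\Index_{\tau\otimes\tr_2}(P_\mu\hat uP_\mu)&=\Index_\tau(PuP)\\
&=\Res_{z=0}\int_0^1\tau\Big(u[\D,u^*]\big(1+(\D+tu[\D,u^*])^2\big)^{-1/2-z}\Big)\,dt,
\end{split}
\end{equation}
where the integral is defined for $\Re z>(p-1)/2$ and continues meromorphically to $\C$.
\end{theorem}

Formula \eqref{residue} is the main theorem of \cite[Section 4.2]{CGPRS}.

We begin the proof with a normalisation. Replace $\cn$ by $M_n(\cn)$, so that $\cs$ and $\I$ become $M_n(\cs)$ and $M_n(\I)$. The unitary $u_0$ commutes with $\D$, and $u_0\oplus u_0$ commutes with $\D_\mu$. Hence replacing $u$ by $uu_0^*$ changes neither $V$ nor the two indices. By Lemma \ref{lem:ideal} we may therefore assume from now on that
\begin{equation}\label{standing}
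u=1+a,\qquad a\in\I,\qquad V=u\D u^*-\D\in\I .
\end{equation}

\subsection{The index and the pair of projections}

Put $F=2P-1$ and $K=uFu^*-F$.

\begin{lemma}\label{lem:fredholm}
The operator $K$ is compact. The operators $PuP$ and $P_\mu\hat uP_\mu$ are Breuer--Fredholm and have the same index.
\end{lemma}

\begin{proof}
From $\arctan x=\int_1^\infty x(x^2+y^2)^{-1}dy$ and the resolvent identity,
$$
u\arctan(\D)u^*-\arctan(\D)=-\frac12\sum_\pm\int_1^\infty(u\D u^*\pm iy)^{-1}V(\D\pm iy)^{-1}\,dy.
$$
The integrand is compact by Lemma \ref{lem:ideal} and has norm at most $\|V\|y^{-2}$, so the left side is compact. Next, $F=\frac2\pi\arctan(\D)+f(\D)$ with $f$ bounded and vanishing at infinity, and $uf(\D)u^*-f(\D)=[a,f(\D)]u^*$ is compact by the same lemma. Hence $K$ is compact. So is $[u,P]=\frac12Ku$, and therefore $Pu^*P$ inverts $PuP$ modulo compact operators.

Let $P'=P\oplus(1-P)$. Since $|\D_\mu|=(\D^2+\mu^2)^{1/2}\otimes{\rm Id}_2$, the entries of $P_\mu-P'$ are bounded functions of $\D$ vanishing at infinity. By Lemma \ref{lem:ideal}, the operator
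$$
P_\mu\hat uP_\mu+1-P_\mu=1+P_\mu(a\oplus0)P_\mu
$$
is a compact perturbation of $1+P'(a\oplus0)P'=(PuP+1-P)\oplus1$. Now apply (T4).
\end{proof}

Since $F$ and $F+K$ both have square $1$, we have $\|K\|\le2$ and
\begin{equation}\label{FK}
FK+KF+K^2=0.
\end{equation}
The following lemma and its proof are from \cite{ASS,CP1}.

\begin{lemma}\label{lem:pair}
If $\phi$ is an odd continuous function on $[-2,2]$ vanishing near $0$, then $\phi(K)\in\LL^1$ and $\tau(\phi(K))=\phi(2)\Index_\tau(PuP)$.
\end{lemma}

\begin{proof}
The first claim follows from (T3). By \eqref{FK}, the self-adjoint operator $S=2F+K$ anticommutes with $K$ and satisfies $S^2=4-K^2$. Thus $J=\chi_{(0,\infty)}(S)-\chi_{(-\infty,0)}(S)$ anticommutes with $\phi(K)$, and
$$
\tau(\phi(K)J^2)=\tau(J\phi(K)J)=-\tau(\phi(K)J^2)=0.
$$
As $1-J^2$ is the projection onto $\ker(4-K^2)$, we obtain
$$
\tau(\phi(K))=\phi(2)\big(\tau(\ker(K-2))-\tau(\ker(K+2))\big).
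$$
Finally, $K=2(uPu^*-P)$ gives
\begin{align*}
\ker(K-2)&=uP\HH\cap(1-P)\HH=u\ker\big(PuP|_{P\HH}\big),\\
\ker(K+2)&=P\HH\cap u(1-P)\HH=\ker\big(Pu^*P|_{P\HH}\big).\qedhere
\end{align*}
\end{proof}

\subsection{Invariance of the integral}

For $X=\D+B\in\E$, set
$$
V_X=uXu^*-X=V+[a,B]u^*\in\I,\qquad X_t=X+tV_X\in\E .
$$
For $s>p$ and $t\in[0,1]$, Lemma \ref{lem:res} gives
\begin{equation}\label{bound}
\|V_Xg(X_t)\|_1\le\|V_X\Lambda^{-s}\|_1\,\|\Lambda^s(1+X_t^2)^{-s/2}\|\,|g|_s\le{\rm const}(X,s)\,|g|_s .
\end{equation}
If $g\in\CC$ and $s>p$ is close enough to $p$, then $g$ is a $|\cdot|_s$-limit of functions in $C_c(\R)$. It is also a $|\cdot|_s$-limit of linear combinations of resolvent products. Indeed, for $g\in C_c(\R)$ the Stone--Weierstrass theorem approximates $(x+i)^{2m}g(x)$ uniformly by polynomials in $(x\pm i)^{-1}$.

By \eqref{bound} and Lemma \ref{lem:closed}, it follows that $t\mapsto\tau(V_Xg(X_t))$ is continuous for every $g\in\CC$. So we may define
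$$
\nu_X(g)=\int_0^1\tau\big(V_Xg(X_t)\big)\,dt,\qquad g\in\CC .
$$
This functional is determined by its values on resolvent products, and also by its restriction to $C_c(\R)$. The restriction is a Radon measure, by \eqref{bound}.

\begin{prop}\label{prop:inv}
We have $\nu_{\D+B}=\nu_\D$ for every self-adjoint $B\in\cs$.
\end{prop}

\begin{proof}
Let $g$ be a resolvent product. Put $C=uBu^*-B\in\I$ and
$$
Y=Y(r,t)=(\D+rB)_t=\D+rB+t(V+rC).
$$
Then $\partial_tY=V+rC\in\I$ and $\partial_rY=B+tC\in\cs$. By Lemma \ref{lem:closed},
\begin{align*}
\partial_r\,\tau\big((\partial_tY)g(Y)\big)
&=\tau\big(Cg(Y)+(\partial_tY)\,dg_Y(\partial_rY)\big)\\
&=\tau\big(Cg(Y)+(\partial_rY)\,dg_Y(\partial_tY)\big)
=\tau\Big(\partial_t\big((\partial_rY)g(Y)\big)\Big).
\end{align*}
The operator $(\partial_rY)g(Y)$ need not be trace class, and the last derivative is taken in operator norm. However, this derivative is a continuous $\LL^1$-valued function of $(r,t)$, again by Lemma \ref{lem:closed}. We may therefore integrate over $t\in[0,1]$ inside the trace, which gives
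$$
\frac d{dr}\,\nu_{\D+rB}(g)=\tau(uWu^*-W),\qquad W=Bg(\D+rB).
$$
Now $uWu^*-W=aWu^*-Wau^*$, and both $aW$ and $Wa$ are trace class because $a\in\I$. With $b=u^*a=au^*$, (T1) yields
$$
\tau(uWu^*-W)=\tau(bW)-\tau(Wb)=0.
$$
So $\nu_{\D+rB}(g)$ does not depend on $r$.
\end{proof}

\begin{cor}\label{cor:const}
There is a constant $c$ such that $\nu_X(g)=c\int_\R g(x)\,dx$ for all $X\in\E$ and $g\in\CC$.
\end{cor}

\begin{proof}
For $\lambda\in\R$ we have $V_{\D+\lambda}=V$, so $\nu_\D(g)=\nu_{\D+\lambda}(g)=\nu_\D(g(\cdot+\lambda))$. A translation invariant Radon measure on $\R$ is a multiple of Lebesgue measure. This proves the formula for $X=\D$ and $g\in C_c(\R)$. It extends to $\CC$ because both sides are continuous in $|\cdot|_s$ for $s>p\ge1$, and to all $X\in\E$ by Proposition \ref{prop:inv}.
\end{proof}

\subsection{Evaluation of the constant}

It remains to identify $c$.

\begin{prop}\label{prop:c}
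We have $c=\Index_\tau(PuP)$.
\end{prop}

\begin{proof}
Choose an even continuous function $h$ supported in $[-\frac12,\frac12]$ with $\int h=1$. For $\eps>0$, apply Corollary \ref{cor:const} to $X=\D+\eps^{-1}F$ and $g(x)=\eps h(\eps x)$. This gives
\begin{equation}\label{scaled}
c=\int_0^1\tau\big((K+\eps V)\,h(Y_{\eps,t})\big)\,dt,\qquad Y_{\eps,t}=F+\eps\D+t(K+\eps V).
\end{equation}
We shall let $\eps\to0$, the limiting operator being $Y_{0,t}=F+tK$.

First we bound $\|h(Y_{\eps,t})\|_1$. Suppose that $\eps\ge0$ and $\eps\|V\|\le\frac16$, and let $\xi$ be a unit vector in the range of $e=\chi_{[-1/2,1/2]}(Y_{\eps,t})$. Since $|F+\eps\D|=1+\eps|\D|\ge1$,
$$
1\le\|(F+\eps\D)\xi\|\le\|Y_{\eps,t}\xi\|+\|K\xi\|+\eps\|V\|\le\tfrac23+\|K\xi\|.
$$
Thus $\|K\xi\|\ge\frac13$, so $\xi$ is not in the range of $\chi_{[0,1/4]}(|K|)$. By (T3),
\begin{equation}\label{rank}
\|h(Y_{\eps,t})\|_1\le\|h\|_\infty\,\tau(e)\le\|h\|_\infty\,\tau\big(\chi_{(1/4,\infty)}(|K|)\big)=:\kappa<\infty .
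\end{equation}
In particular the integrand in \eqref{scaled} is bounded, uniformly in $t$ and small $\eps$.

Now fix $t$. As $\eps\to0$ we have $Y_{\eps,t}\xi\to Y_{0,t}\xi$ for $\xi$ in the common core $\dom\D$. This implies strong resolvent convergence, and hence $h(Y_{\eps,t})\to h(Y_{0,t})$ strongly \cite[Theorems VIII.25(a), VIII.20(b)]{RS}. Given $\eta>0$, choose $K_1\in\LL^1$ with $\|K-K_1\|\le\eta$. By \eqref{rank},
\begin{multline*}
\big|\tau\big((K+\eps V)h(Y_{\eps,t})\big)-\tau\big(Kh(Y_{0,t})\big)\big|\\
\le\big|\tau\big(K_1(h(Y_{\eps,t})-h(Y_{0,t}))\big)\big|+(2\eta+\eps\|V\|)\kappa .
\end{multline*}
The first term on the right tends to $0$ by (T2), and $\eta$ is arbitrary. Dominated convergence in \eqref{scaled} therefore gives
$$
c=\int_0^1\tau\big(Kh(F+tK)\big)\,dt .
$$

By \eqref{FK}, $(F+tK)^2=1-t(1-t)K^2$. As $h$ is even, $Kh(F+tK)=\phi_t(K)$, where
$$
\phi_t(x)=x\,h\Big(\sqrt{1-t(1-t)x^2}\Big),\qquad |x|\le2 .
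$$
This function is odd, vanishes near $0$, and satisfies $\phi_t(2)=2h(1-2t)$. By Lemma \ref{lem:pair},
\[
c=\Index_\tau(PuP)\int_0^12h(1-2t)\,dt=\Index_\tau(PuP).\qedhere
\]
\end{proof}

Corollary \ref{cor:const} and Proposition \ref{prop:c} prove \eqref{exact}. Lemma \ref{lem:fredholm} gives the Fredholm property and the first equality in \eqref{residue}. For $\Re z>(p-1)/2$ the function $g(x)=(1+x^2)^{-1/2-z}$ belongs to $\CC$, and \eqref{exact} becomes
$$
\int_0^1\tau\big(V(1+\D_t^2)^{-1/2-z}\big)\,dt=\Index_\tau(PuP)\,\frac{\sqrt\pi\,\Gamma(z)}{\Gamma(z+\frac12)} .
$$
The right side is meromorphic on $\C$, and its residue at $z=0$ is $\Index_\tau(PuP)$. Theorem \ref{main} is proved.\qed

\begin{rem*}
The proof uses nothing about $u$ beyond \eqref{standing}. Other choices of $g$ give other formulas. For example, $g(x)=e^{-\lambda x^2}$ gives a nonunital version of the heat kernel formula of \cite{G}:
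$$
\Index_\tau(PuP)=\sqrt{\frac\lambda\pi}\int_0^1\tau\big(Ve^{-\lambda\D_t^2}\big)\,dt,\qquad\lambda>0 .
$$
\end{rem*}

\end{document}
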